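# Tangent cones of conical Kähler–Einstein limits: a short proof by countability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a shorter proof of Karmakar's logarithmic Donaldson–Sun theorem. The boundary is the zero divisor of one holomorphic tensor, which passes to every limit by Montel's theorem. The tangent cone is unique because the tangent cones at a point form a connected, countable set. The rigidity behind countability comes from the arithmetic–geometric mean inequality and the mean value inequality.

## 1. Introduction

A *conical Kähler–Einstein pair* $(Y,\Delta,\omega)$ consists of:

- a compact Kähler manifold $Y$ of dimension $n$;
- a divisor $\Delta$ with coefficients in $(0,1)\cap\frac1N\mathbb Z$, such that $-(K_Y+\Delta)$ is ample;
- a positive current $\omega$ with bounded local potentials, smooth and Kähler off $\Delta$, with $\operatorname{Ric}\omega=\omega+2\pi[\Delta]$.

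We do not assume normal crossings. As a metric space, the pair is the completion of $(Y\setminus\Delta,\omega)$.

**Theorem.** *Let $X$ be a Gromov–Hausdorff limit of conical Kähler–Einstein pairs $(X_i,\Delta_i,\omega_i)$ with fixed $n$ and $N$, diameter at most $d_0$ and volume at least $v_0>0$. Let $p\in X$.*

1. *$X$ is a normal projective variety. The limit metric $\omega$ determines an effective $\mathbb Q$-Weil divisor $\Delta$. The divisor $K_X+\Delta$ is $\mathbb Q$-Cartier, and $\omega$ is a weak conical Kähler–Einstein metric on the klt pair $(X,\Delta)$.*

2. *Every tangent cone $C$ at $p$ is a normal affine variety, and its metric determines an effective $\mathbb Q$-Weil divisor $\Delta_C$. The pair $(C,\Delta_C)$ is log $\mathbb Q$-Gorenstein and klt. Its metric is a weak conical Ricci-flat Kähler cone metric, with Reeb field $\xi$.*

3. *The order $\nu(f)=\lim_{r\to0}\log\sup_{B(p,r)}|f|/\log r$ is a valuation on $\mathcal O_{X,p}$ with finitely generated graded ring. Let $W=\operatorname{Spec}\operatorname{gr}_\nu\mathcal O_{X,p}$, and let $\Delta_W$ be the associated graded cycle of $\Delta$. Then $W$ is normal, and there is a two-step degeneration*
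$$(X,\Delta,p)\rightsquigarrow(W,\Delta_W,\xi)\rightsquigarrow(C,\Delta_C,\xi).$$
*The limit of $\Delta_W$ in the second step and the metric blow-up of $\Delta$ both equal $\Delta_C$, with multiplicities.*

4. *Any two tangent cones at $p$ are related by an isomorphism of the triples $(C,\Delta_C,\xi)$ that is also an isometry.*

### Previous work

Donaldson and Sun [DS] proved the case without boundary. Li–Xu [LX] and Li–Wang–Xu [LWX] characterized their two steps algebraically. Versions of (1) for smooth and for normal crossing divisors are due to Chen–Donaldson–Sun [CDS] and Tian–Wang [TW]. The theorem above is Karmakar's [K, Theorem 1.1], and I know of no other proof.

Like [K], we start from the lower Ricci bound theory of Cheeger–Colding and Liu–Székelyhidi. That theory does not imply uniqueness of tangent cones [K, Appendix A]. We use no lemma of [K] or [DS].

### What is new

| Task | In [K] | Here |
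|---|---|---|
| Construct the boundary | Stratification, trapping, holonomy, conical regularity, Siu's theorem | Montel's theorem (Lemma 3) |
| Follow it to the cone | Quantitative stratification, Chow varieties | One extra multilinear operation on functions |
| Fix the spectrum | Ding functional, volume minimization, algebraicity of $\xi$ | A change of variables and the leading Bergman term (Lemma 6) |
| Build the filtration | Adapted sequences of bases | A dimension count (Section 5) |
| Prove uniqueness | Berndtsson convexity and its equality case, log Matsushima theorem, polystability, Hilbert–Chow spaces | One compactness argument (Proposition 11), a linear slice, and countability |

The proof also shows that the second step is a log $\mathbb Q$-Gorenstein test configuration. In [K, §6] this requires an extra compatibility assumption.

Several ideas are borrowed. Lemmas 4 and 8, and the use of connectedness to fix the spectrum, come from [DS]. Lemma 6 is a form of the volume convexity argument of [MSY, CoS]. Lemma 12 is the linear core of Luna's slice theorem, as used in [DS]. Rescaling a difference of solutions to a Jacobi field goes back to Allard–Almgren and Cheeger–Tian. For quadratic harmonic functions on Calabi–Yau cones, and their use for Monge–Ampère equations, see [HS, ChS].

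## 2. Preliminaries

Write $\Box=\operatorname{tr}_\omega i\partial\bar\partial$. The letter $c$ denotes positive constants.

### 2.1 Polyvectors

Fix an integer $m$, to be chosen in §3.1, and put $q=mn$. A *polyvector* on a connected normal space $U$ of dimension $n$ is a nonzero holomorphic section $\tau$ of $(\Lambda^nT)^{\otimes m}$ over $U^{\rm reg}$. In coordinates, write $\tau=h\,(\partial_1\wedge\dots\wedge\partial_n)^m$ and set
$$\Delta_\tau=\tfrac1m\operatorname{div}h,\qquad \mu_\tau=|h|^{-2/m}dV .$$
Then $\Delta_\tau$ is effective, and $\tau$ trivializes $-m(K_U+\Delta_\tau)$. The pair is klt exactly when $\mu_\tau$ is locally finite on $U$. For any Kähler metric,
$$\omega^n/n!=|\tau|_\omega^{2/m}\mu_\tau. \tag{2.1}$$

Suppose $\operatorname{Ric}\omega=\omega$ on $U^{\rm reg}\setminus\Delta_\tau$. Then $\phi=-\frac1m\log|\tau|^2_\omega$ is a potential for $\omega$ there. The *weak conical Kähler–Einstein equation* is $(i\partial\bar\partial\phi)^n/n!=e^{-\phi}\mu_\tau$, with $\phi$ locally bounded and plurisubharmonic. It holds as soon as $|\tau|_\omega$ is locally bounded above and below on $U$. Indeed, $\phi$ then extends across the omitted analytic set, which its Monge–Ampère measure does not charge.

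The Ricci-flat equation is $|\tau|_\omega=1$. In both cases (2.1) shows that the metric determines $\Delta_\tau$, through the poles of its volume form.

For holomorphic functions define the *bracket*
$$\{f_1,\dots,f_q\}=\big\langle\tau,\ (df_1\wedge\dots\wedge df_n)\otimes\dots\otimes(df_{q-n+1}\wedge\dots\wedge df_q)\big\rangle .$$
It is holomorphic on $U$ by normality, and it is a derivation in each variable. The coefficient $h$ is the bracket of the coordinates, repeated $m$ times. Also
$$|\{f_1,\dots,f_q\}|\le c\,|\tau|_\omega\prod|\nabla f_j|. \tag{2.2}$$

### 2.2 Quoted results

**Ricci limits** [CC, AGS, J]. Let $Z$ be a noncollapsed limit of manifolds with Ricci curvature bounded below. The volume measures converge, and tangent cones exist and are metric cones. The space $Z$ satisfies a Poincaré inequality, and Sobolev functions with gradient at most $1$ are $1$-Lipschitz. The mean value inequality and the Cheng–Yau estimate hold on $Z$.

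Call a closed null set $\Sigma$ *negligible* if locally there are Lipschitz functions $0\le\chi_k\le1$ that vanish near $\Sigma$ and tend to $1$ in $W^{1,2}$. Such a set is removable for bounded Sobolev functions and bounded subsolutions. So if $Z\setminus\Sigma$ is smooth, we have:

- **(A1)** $Z$ is the metric completion of $Z\setminus\Sigma$.
- **(A2)** If $u\ge0$ is bounded and $\Box u\ge-nu$ on $B(x,2)\setminus\Sigma$, then $\sup_{B(x,1)}u\le c\int_{B(x,2)}u$.
- **(A3)** If $u$ is bounded and harmonic on $B(x,2r)\setminus\Sigma$, with $r\le1$, then $\sup_{B(x,r)}(|u|+r|\nabla u|)$ is at most $c$ times the $L^2$ mean of $u$ on $B(x,2r)$.

The constants depend only on the dimension and on the Ricci and volume bounds.

**Polarized limits.** Let $X$ be a limit of smooth polarized Kähler manifolds $(M_i,L_i)$, with Ricci curvature and volume bounded below and diameter bounded above. Let $C$ be a tangent cone of $X$. The following hold after passing to subsequences.

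- **(B1)** [LS1, Theorems 1.1, 1.2] Orthonormal bases of sections of a fixed power of $L_i$ give embeddings $\Phi_i$ into a fixed projective space. These converge to a homeomorphism from $X$ onto a normal variety, which is the algebraic limit of $\Phi_i(M_i)$. The pointwise norms of the sections are uniformly Lipschitz. The sum of their squares is uniformly bounded above and below.
- **(B2)** [LS1, Theorem 1.4], [LS2, §3] For a small fixed $\epsilon$, the points of $C$ with volume density greater than $1-\epsilon$ form a complex manifold $C^\epsilon$ with negligible complement. Its charts are limits of uniformly Lipschitz holomorphic charts on the rescaled $M_i$. Taking the limit in $i$ first, they are also limits of such charts on the rescalings of $X$.
- **(B3)** [LS2, Theorem 1 and §4] $C$ is a normal affine variety, compatibly with the complex structure of $C^\epsilon$. Its coordinate ring is $R=\bigoplus_{d\ge0}R_d$, where $R_0=\mathbb C$ and dilation by $t$ acts on $R_d$ by $t^d$.
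- **(B4)** [LS1, Proposition 3.1] Given $\delta>0$ and a noncollapsing constant, there are $\epsilon,k_0$ with the following property. Suppose that a polarized manifold has $\operatorname{Ric}>-\epsilon$, and that $B(x,1/\epsilon)$ is $\epsilon$-close to a ball about the vertex of a metric cone. Then for some $k\le k_0$ there is a holomorphic section $s$ of $L^k$ with $\big||s|^2-e^{-k\,d(x,\cdot)^2/2}\big|<\delta$.

**Hörmander's estimate** [De, VIII.6]. Take a Stein manifold with a Kähler metric, not necessarily complete, such that $\operatorname{Ric}\ge0$. Suppose $i\partial\bar\partial\psi\ge k\omega$. Then each $\bar\partial$-closed $(0,1)$-form $\alpha$ of finite weighted norm equals $\bar\partial u$, with
$$\int|u|^2e^{-\psi}\le k^{-1}\int|\alpha|^2e^{-\psi}.$$
We apply this on a Stein space after removing a hypersurface that contains the singular set and the boundary. Since $\mu_\tau$ locally dominates $dV$, square-integrable holomorphic functions extend across the hypersurface to the smooth locus. They then extend everywhere by normality.

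### 2.3 Smoothing

**Lemma 1.** *Let $\Sigma$ be a proper closed subset of a connected open set in a noncollapsed Ricci limit, with smooth Kähler complement. Suppose that locally $\Sigma\subset\{g=0\}$, where $g$ is continuous, is holomorphic off $\Sigma$, and vanishes on no open subset of the complement. Then $\Sigma$ is negligible.*

*Proof.* Assume $|g|<1$, and put $\chi_k=(1+k^{-1}\log|g|)_+$. Since $\log|g|$ is harmonic where $g\neq0$, every compactly supported Lipschitz function $\eta$ satisfies
$$\int\eta^2|\nabla\chi_k|^2=-2\int\chi_k\nabla\eta\cdot\eta\nabla\chi_k .$$
Thus $\eta\nabla\chi_k$ is bounded in $L^2$. It tends to zero pointwise, hence weakly, so the right side tends to zero.

Almost everywhere, $\chi_k$ tends to the indicator function of the complement of $\Sigma$. By the Poincaré inequality this indicator is almost everywhere constant, so $\Sigma$ is null. ∎

**Lemma 2.** *There is $a=a(n,N,d_0)$ such that every conical Kähler–Einstein pair $(Y,\Delta,\omega)$ of diameter at most $d_0$ is the Gromov–Hausdorff limit of smooth metrics $\omega_k=\omega+i\partial\bar\partial\psi_k$ with $\operatorname{Ric}\omega_k\ge-a\omega_k$. Here $\psi_k\to0$ uniformly, and smoothly off $\Delta$.*

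*Proof.* First take any $a>0$ for which $2\pi c_1(Y)+a[\omega]$ is Kähler. Write $\omega=\omega_0+i\partial\bar\partial u$ with $\omega_0$ Kähler, and define $f$ by $\omega^n=e^{au-f}\omega_0^n$. Put $\theta=\operatorname{Ric}\omega_0+a\omega_0$.

Off $\Delta$, the function $f$ is smooth and $\theta+i\partial\bar\partial f=(1+a)\omega$. Along $\Delta$ it tends to $-\infty$. Since $e^{-f}$ is integrable and has divisorial singularities, it lies in $L^s$ for some $s>1$.

Choose a smooth $\theta$-plurisubharmonic function $f_0$, and let $f_k$ be a regularized maximum of $f$ and $f_0-k$. (Fu–Guo–Song use this device; see [GSS].) Then $f_k$ is smooth and $\theta$-plurisubharmonic. By the Aubin–Yau theorem, solve
$$\omega_k^n=e^{au_k-f_k}\omega_0^n,\qquad \omega_k=\omega_0+i\partial\bar\partial u_k .$$
Then $\operatorname{Ric}\omega_k\ge-a\omega_k$. Since $e^{-f_k}\to e^{-f}$ in $L^s$, Kołodziej's stability theorem (see [GLZ]) gives $u_k\to u$ uniformly. The Chern–Lu inequality gives $\omega_k\ge c\,\omega_0$. The equation then bounds $\omega_k$ above away from $\Delta$, and Evans–Krylov estimates give smooth convergence there.

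Let $Z$ be a pointed limit of $(Y,\omega_k)$, based off $\Delta$. The identity maps converge to a Lipschitz map $Z\to(Y,\omega_0)$, which identifies the preimage of $Y\setminus\Delta$ with $(Y\setminus\Delta,\omega)$. By Lemma 1 and (A1), $Z$ is the completion of this set. So $Z$ is compact, and the convergence is global.

It remains to choose $a$ uniformly. The negative part of $\operatorname{Ric}\omega_k$ is bounded and is supported on sets whose volume tends to zero. Volume comparison under integral Ricci bounds [PW] therefore bounds $\operatorname{Vol}(Y)$ by the volume of a Euclidean ball of radius $d_0$.

So $L=-N(K_Y+\Delta)$ has bounded $L^n$. Moreover $-(n+1)L^n\le K_Y\cdot L^{n-1}<0$, because $K_Y+(n+1)L$ is nef and $\Delta\geq0$. By Matsusaka's big theorem [KM], polarized manifolds with these two numbers bounded form a bounded family. Hence one $a$ works for all pairs. ∎

## 3. The boundary: proof of (1) and (2)

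**Lemma 3.** *Let $\tau_i$ be polyvectors on a ball in $\mathbb C^n$. Let $\omega_i$ be Kähler–Einstein metrics on $\{\tau_i\ne0\}$, with Einstein constants in $[0,1]$ and bounded volumes. Suppose $\omega_i\ge c\,\omega_{\rm Euc}$ and $c\le|\tau_i|_{\omega_i}\le c^{-1}$. Then, along a subsequence:*

- *$\tau_i$ converges locally uniformly to a polyvector $\tau$;*
- *$\Delta_{\tau_i}\to\Delta_\tau$ as currents;*
- *$\omega_i$ converges smoothly on $\{\tau\ne0\}$.*

*Proof.* Since $|\tau_i|^2=|h_i|^2(\det\omega_i)^m$, the coefficients $h_i$ are bounded. Montel's theorem gives a limit $h$. By (2.1) and the volume bound, $h\not\equiv0$. The divisors converge by the Poincaré–Lelong formula.

On compact subsets of $\{h\ne0\}$, the determinant of $\omega_i$ is bounded, so $\omega_i$ is uniformly equivalent to $\omega_{\rm Euc}$. Interior estimates for Kähler–Einstein metrics finish the proof. ∎

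We apply this in charts that converge along with a Gromov–Hausdorff sequence. The smooth limit metric then locally induces the limit distance, because the lower bound on $\omega_i$ keeps short curves inside the chart.

### 3.1 The limit pair

Apply (B1) to increasingly close smoothings of the $\omega_i$. This makes $X$ a normal projective variety, with $\Phi_i^*\mathcal O(1)=-m(K_{X_i}+\Delta_i)$ for a fixed $m$.

All sufficiently close smoothings of $\omega_i$ differ from $\frac1m\Phi_i^*\omega_{FS}$ by uniformly bounded potentials. The Chern–Lu inequality bounds them below by $c\,\Phi_i^*\omega_{FS}$, and this bound passes to $\omega_i$.

A linear form $\ell$ gives a section of $-m(K_{X_i}+\Delta_i)$. On $\{\ell\ne0\}$ this is a polyvector $\tau_i$ with $\Delta_{\tau_i}=\Delta_i$. By (B1) and the uniform convergence in Lemma 2, the norms $|\tau_i|_{\omega_i}$ converge uniformly to a continuous function that is positive on $X\cap\{\ell\neq0\}$.

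Near a smooth point of $X$, a linear projection gives converging charts on the $X_i$. Lemma 3 produces a polyvector $\tau_\ell$ on $X\cap\{\ell\ne0\}$. Off its zeros the limit metric is smooth and Kähler–Einstein. Its norm $|\tau_\ell|_\omega$ extends continuously and positively to all of $X\cap\{\ell\ne0\}$.

Since $\tau_\ell/\tau_{\ell'}=\ell/\ell'$, the divisors $\Delta_{\tau_\ell}$ glue to a divisor $\Delta$ with $-m(K_X+\Delta)\cong\mathcal O(1)$. The volume is finite, so §2.1 proves **(1)**. By Lemma 1, the set $X^{\rm sing}\cup\operatorname{Supp}\Delta$ is negligible.

### 3.2 The cones

Fix a polyvector $\tau$ near $p$ with $\Delta_\tau=\Delta$ and $|\tau|_\omega(p)=1$. Write $B_r=B(p,r)$. Suppose $(X,r_i^{-2}\omega,p)\to C$, and put $\tau_i=r_i^q\tau$. Then $|\tau_i|_{r_i^{-2}\omega}=|\tau|_\omega\to1$ on bounded sets of the rescaled spaces.

Apply Lemma 3 in the charts of (B2). Along a subsequence we obtain a polyvector $\tau_C$ on $C^\epsilon$. On $C'=C^\epsilon\setminus\{\tau_C=0\}$ the metrics converge smoothly to a Ricci-flat metric $\omega_C$ with $|\tau_C|=1$. The complement of $C'$ is negligible by (B2) and Lemma 1.

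We call such a subsequence a *blow-up sequence*. From now on a tangent cone includes its complex structure and $\tau_C$.

**Lemma 4.** *For $F\in R$ and $t>0$, there are holomorphic functions on $B_{tr_i}$ that converge uniformly to $F$.*

*Proof.* Apply (B4), with a fixed small $\delta$, to the smoothings polarized by a power of order $r^{-2}$. Pass to the limit in $\psi=-\log|s|^2$ and take a sublevel set. This gives a constant $\Lambda$ and, for every small $r$, an open set $B_r\subset\Omega\subset B_{\Lambda r}$ on which $r^{-2}\omega$ has a potential bounded by $\Lambda$. As a relatively compact sublevel set of a strictly plurisubharmonic function, $\Omega$ is Stein.

Take $r=2tr_i$. Choose a cutoff $\chi$ that vanishes near $C\setminus C'$ and is within $\varepsilon$ of $1$ in $W^{1,2}$ on the ball of radius $3\Lambda t$. Transplant $\chi F$ to $\Omega$ using the smooth convergence. For large $i$, its $\bar\partial$ has rescaled $L^2$ norm at most $c\varepsilon$.

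Hörmander's estimate corrects it to a holomorphic function, with $L^2$ error at most $c\varepsilon$. Let $\varepsilon\to0$ slowly with $i$. The resulting functions converge to $F$ in $L^2$, and uniformly on $B_{tr_i}$ by (A3). ∎

**Extension to $C^{\rm reg}$.** Let $F\in R^n$ be a chart centred at $x\in C^{\rm reg}$, and let $f_i\to F$ as in Lemma 4. By uniform convergence, $f_i$ maps a neighbourhood of a point $x_i\to x$ properly to a fixed small ball in $\mathbb C^n$.

This map is finite, since its source lies in an affine variety. It has degree one, as we see over a small open subset of $F(C')$, where the convergence is smooth. So $f_i$ is a chart, and it is uniformly Lipschitz by (A3).

Lemma 3 now applies at every point of $C^{\rm reg}$. It extends $\tau_C$ to a polyvector on $C$. Put
$$\Delta_C=\Delta_{\tau_C},\qquad \mu=\mu_{\tau_C},\qquad C^\circ=C^{\rm reg}\setminus\operatorname{Supp}\Delta_C .$$
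The metric is smooth on $C^\circ$, with volume form $\mu$. Moreover,
$$\text{the rescalings of }\Delta\text{ converge to }\Delta_C\text{ as cycles near every point of }C^{\rm reg}. \tag{3.1}$$
Since $C$ is normal, this identifies the metric blow-up of $\Delta$ with $\Delta_C$, including all generic multiplicities.

**Homogeneity.** The dilation $\delta_t$ multiplies $\omega_C$ by $t^2$. So $\delta_t^*\tau_C=\zeta t^{-q}\tau_C$ for a constant $\zeta$ with $|\zeta|=1$. A nonzero bracket of homogeneous functions is therefore an eigenfunction of $\delta_t$. By Taylor expansion at the vertex, holomorphic eigenfunctions are homogeneous elements of $R$, and their eigenvalues are positive. Hence $\zeta=1$ and
$$\{R_{d_1},\dots,R_{d_q}\}\subset R_{d_1+\dots+d_q-q}.$$

Let $\Gamma\subset\mathbb R$ be the group generated by the degrees of $R$. It is finitely generated and contains $q$. An element $\gamma$ of the torus $\operatorname{Hom}(\Gamma,\mathbb C^*)$ acts on $R_d$ by $\gamma(d)$, and on $\tau_C$ by $\gamma(q)^{-1}$. So this torus preserves $C^\circ$.

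Let $\rho$ be half the squared distance to the vertex. On the Riemannian cone $C^\circ$, the Hessian of $\rho$ is the metric. Thus
$$\omega_C=i\partial\bar\partial\rho,\qquad (i\partial\bar\partial\rho)^n/n!=\mu .$$
The Reeb field $\xi=J\nabla\rho$ acts on $R_d$ by $\sqrt{-1}\,d$ and preserves $\rho$ and $\mu$. This proves **(2)**.

## 4. All tangent cones have the same Hilbert function

We use connectedness in the following form.

**Lemma 5.** *Let $b(r)$, for small $r>0$, take values in a metric space. Suppose that along every blow-up sequence $b(r_i)$ converges to a value $b(C)$ that depends only on the tangent cone. If there are only countably many values $b(C)$, there is only one.*

*Proof.* Sequences of scales whose ratio tends to $1$ give the same cones. So the distance from $b(1/k)$ to $b(1/(k+1))$ tends to zero, and the limit points of $b(1/k)$ are exactly the $b(C)$.

Fix a cone $C_0$. The limit points of the real sequence $\operatorname{dist}(b(1/k),b(C_0))$ then form a countable interval containing $0$. This interval is $\{0\}$. ∎

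**Lemma 6.** *Only countably many Hilbert functions $d\mapsto\dim R_d$ occur.*

*Proof.* Choose an isomorphism $\lambda:\mathbb Z^k\to\Gamma$, and put $\kappa=\lambda^{-1}(q)$. The $\mathbb Z^k$-graded Hilbert series of $R$ is a rational function with integer coefficients. So there are countably many possibilities for $k$, $\kappa$ and the $\mathbb Z^k$-graded Hilbert function. We show that these data determine $\lambda$.

Let $(f_j)$ be a homogeneous basis of $R$, orthonormal in $L^2(e^{-\rho}\mu)$, with weights $\alpha_j\in\mathbb Z^k$. We claim that every linear map $\eta:\mathbb Z^k\to\mathbb R$ with $\eta(\kappa)=0$ satisfies
$$\sum_j\eta(\alpha_j)e^{-s\lambda(\alpha_j)}=o(s^{-n-1})\qquad(s\downarrow0). \tag{4.1}$$

*Step 1: a change of variables.* Let $g_t$ act on weight $\alpha$ by $e^{t\eta(\alpha)}$. It preserves $\mu$, since $\eta(\kappa)=0$. Put $h=\frac12\frac{d}{dt}\big|_{0}\,\rho\circ g_t$ on $C^\circ$.

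For large $a$, the flows with weights $a\lambda\pm\eta$ contract $C$ to its vertex as $t\to-\infty$. Along them $\rho$ is convex, because it is plurisubharmonic and invariant under the compact torus, which is the closure of the Reeb flow. So $\rho$ increases along both flows, which means $|h|\le a\rho$.

This bound lets us differentiate the identity $\int|f_j|^2e^{-\rho\circ g_t}d\mu=e^{-2t\eta(\alpha_j)}$ at $t=0$. We obtain
$$\int h|f_j|^2e^{-\rho}d\mu=\eta(\alpha_j),\qquad\text{and in particular}\quad\int he^{-\rho}d\mu=0. \tag{4.2}$$

*Step 2: summation.* By Fourier expansion under the compact torus, the $f_j$ span the holomorphic part of $L^2(e^{-\rho}\mu)$. The Bergman function $\beta=\sum|f_j|^2e^{-\rho}$ is bounded, by (A2) applied to $|f|^2e^{-\rho}$.

For almost every $x$, we have $\beta(\delta_tx)\to(2\pi)^{-n}$ as $t\to\infty$. This is the usual leading Bergman term [T] for the weight $t^2\rho$. To check it, choose coordinates at $x$ with $\rho=\operatorname{Re}\varphi(z)+|z|^2/2+O(|z|^3)$ and $\varphi$ holomorphic. The submean inequality for $fe^{-t^2\varphi/2}$ on $|z|<t^{-4/5}$ gives the upper bound. Cutting off $e^{t^2\varphi/2}$ and correcting it by Hörmander's estimate gives the lower bound.

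Put $\sigma=e^s-1$. By (4.2) and homogeneity,
$$\sum_j\eta(\alpha_j)e^{-s(\lambda(\alpha_j)+n+1)}=\int h\beta e^{-\sigma\rho}d\mu=\sigma^{-n-1}\int h\,(\beta\circ\delta_{\sigma^{-1/2}})\,e^{-\rho}d\mu .$$
The last integral tends to zero by dominated convergence and (4.2). This proves (4.1).

*Step 3: comparison.* Suppose two cones have the same data, with degree maps $\lambda\ne\lambda'$. Apply (4.1) to both, with $\eta=\lambda'-\lambda$, and subtract:
$$\sum_j\eta(\alpha_j)\big(e^{-s\lambda(\alpha_j)}-e^{-s\lambda'(\alpha_j)}\big)=o(s^{-n-1}).$$
Every term is nonnegative. Choose a homogeneous $f$ on whose weight $\eta$ is nonzero, and algebraically independent homogeneous elements $z_1,\dots,z_n$.

For a small fixed $\varepsilon$, consider the monomials $f^\ell z_1^{a_1}\cdots z_n^{a_n}$ with $0\le a_j\le\varepsilon\ell$. There are at least $(\varepsilon\ell)^n$ of them. On their weights, $|\eta|\ge c\ell$ and $\lambda,\lambda'\le\ell/c$. For $s=1/\ell$ they contribute at least $c'\ell^{n+1}$ to the sum, a contradiction. ∎

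Let $\mathcal H_r$ be the space of $L^2$ holomorphic functions on $B_r$. Let $\|f\|_r^2$ be the mean of $|f|^2$ on $B_r$, and put
$$\mathcal N(f,r)=\log_2\big(\|f\|_r/\|f\|_{r/2}\big).$$
We use the same notation on a cone. There, Fourier expansion gives $F=\sum F_d$ with $F_d\in R_d$, and
$$\|F\|_t^2=\sum_d\|F_d\|_1^2\,t^{2d}.$$
So $\mathcal N(F,t)$ is at least the lowest degree that occurs in $F$. By log-convexity it is strictly increasing in $t$, unless $F$ is homogeneous.

Along a blow-up sequence, functions with $\|f_i\|_{r_i}$ bounded subconverge locally uniformly on the unit ball, by (A3). The limit $F$ is holomorphic. The norms on smaller balls converge, and $\|F\|_1\le\liminf\|f_i\|_{r_i}$.

**Proposition 7.** *The degrees $0=\lambda_1<\lambda_2\le\cdots$ of $R$, listed with multiplicity, do not depend on $C$. They are given by*
$$\lambda_k=\lim_{r\to0}b_k(r),\qquad b_k(r)=\inf_{\substack{P\subset\mathcal H_r\\ \dim P=k}}\ \max_{0\ne f\in P}\mathcal N(f,r).$$

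*Proof.* Along a blow-up sequence, Lemma 4 gives $\limsup b_k(r_i)\le\lambda_k(C)$.

Conversely, take nearly optimal spaces $P_i$, with bases orthonormal for $\|\cdot\|_{r_i/2}$. A subsequence converges to a $k$-dimensional space on which $\mathcal N(\cdot,1)\le\liminf b_k(r_i)$. This space contains some $F\neq0$ with no component of degree below $\lambda_k(C)$.

Hence $b_k(r_i)\to\lambda_k(C)$. Now apply Lemmas 5 and 6. ∎

Write $S=\{\lambda_k\}$ for the common spectrum. It is a discrete set.

## 5. The metric filtration

**Lemma 8.** *For each real $\delta\notin S$ there is $r_\delta>0$ with the following property. If $r\le r_\delta$, $0\neq f\in\mathcal H_r$ and $\mathcal N(f,r)\le\delta$, then $\mathcal N(f,s)<\delta$ for all $s\le r/2$.*

*Proof.* By iteration it suffices to treat $r/4\le s\le r/2$. Normalize a sequence of counterexamples by $\|f_i\|_{r_i/2}=1$. It subconverges to some $F\ne0$ on a cone, with $\mathcal N(F,1)\le\delta\le\mathcal N(F,t)$ for some $t\in[\frac14,\frac12]$. So $F$ is homogeneous of degree $\delta$, which is impossible. ∎

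Let $\mathcal O$ be the analytic local ring at $p$, with maximal ideal $\mathfrak m$. By Lemma 8, the limit $\nu(f)=\lim_{r\to0}\mathcal N(f,r)\in[0,\infty]$ exists. By (A3) it equals the order defined in the Theorem. Hence
$$\nu(f+g)\ge\min(\nu(f),\nu(g)),\qquad \nu(fg)\ge\nu(f)+\nu(g),\qquad \nu(\mathfrak m)\ge1 .$$
By (2.2) and (A3), we also have
$$\nu(\{f_1,\dots,f_q\})\ge\textstyle\sum\nu(f_j)-q .$$

Put $I_d=\{\nu\ge d\}$, $I_{>d}=\{\nu>d\}$ and $A_d=I_d/I_{>d}$. The graded ring $A=\bigoplus A_d$ inherits a bracket of degree $-q$. Since $\mathfrak m^k\subset I_k$, the algebraic local ring gives the same $A$.

**Proposition 9.** *For every tangent cone there are graded linear isomorphisms $U_i:R\to A$, fixing $1$, such that the pulled-back products and brackets converge in each degree to those of $R$. If $R$ is generated in degrees at most $D_0$, so is $A$.*

*Proof.* *Dimensions.* Let $Q\subset I_d$ be finite-dimensional, with $Q\cap I_{>d}=0$. We claim that $\mathcal N(f,r)\to d$ uniformly on $Q\setminus0$. For $\delta\notin S$ below $d$, the lower bound $\mathcal N>\delta$ is immediate from Lemma 8. For $\delta\notin S$ above $d$, cover the unit sphere of $Q$ by finitely many open sets $\{\mathcal N(\cdot,r)<\delta\}$ with $r\le r_\delta$, and apply Lemma 8 again.

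Consequently, bases of $Q$ that are orthonormal for $\|\cdot\|_{r_i}$ subconverge, locally uniformly on $C$, to an orthonormal family in $R_d$. Thus $\dim A_d\le\dim R_d$.

Conversely, let $\delta\notin S$ and $k=\dim R_{<\delta}$. Proposition 7 and Lemma 8 give a $k$-dimensional space whose nonzero elements have $\nu<\delta$. So $\dim A_{<\delta}\ge\dim R_{<\delta}$, and therefore $\dim A_d=\dim R_d$ for all $d$.

Fix complements $I_d=Q_d\oplus I_{>d}$, with $Q_0=\mathbb C$. Along a subsequence we obtain isometries $T_i:R_d\to(Q_d,\|\cdot\|_{r_i})$ with $T_iF\to F$ for every $F$.

*Operations.* Suppose that $f_i\in I_d\cap\mathcal H_{r_i}$ converge uniformly to $F\in R_d$. Write $f_i=T_iF_i+g_i$ with $g_i\in I_{>d}$. We claim that $F_i\to F$. Since $g_i+T_i(F_i-F)\to0$,
$$\|g_i\|_{r_i}=\|F_i-F\|_1+o(1),\qquad \|g_i\|_{r_i/2}=(2^{-d}+o(1))\|F_i-F\|_1+o(1).$$
But Lemma 8 gives $\|g_i\|_{r_i/2}\le2^{-\delta}\|g_i\|_{r_i}$ for a fixed $\delta>d$. This proves the claim.

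Apply the claim to $T_iF\cdot T_iG\to FG$ and to $r_i^q\{T_iF_1,\dots,T_iF_q\}\to\{F_1,\dots,F_q\}$. Define $U_iF=r_i^d\,[T_iF]$ for $F\in R_d$. The factors $r_i^d$ cancel in the product and supply exactly the factor $r_i^q$ in the bracket. This gives the asserted convergence.

Finally, generation in a given degree is the surjectivity of a linear map between finite-dimensional spaces. This is an open condition, so it passes from $R$ to $A$. ∎

In particular, $A$ is finitely generated.

## 6. Uniqueness: proof of (4)

### 6.1 A cone metric is locally rigid

Fix a tangent cone $C$. Let $H$ be the linear algebraic group of graded automorphisms of $R$ that preserve the bracket.

Consider all isomorphisms from $C$ to tangent cones at $p$ that preserve grading and bracket. Let $\mathcal P$ be the set of pull-backs of the functions $\rho$ under these isomorphisms, with the topology of locally uniform convergence. The group $H$ acts on $\mathcal P$. All members of $\mathcal P$ are $\xi$-invariant and homogeneous of degree two. They are smooth on $C^\circ$ and have the same Monge–Ampère measure $\mu$.

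Let $\mathcal U$ be the space of real harmonic functions $u$ on $C^\circ$ that are $\xi$-invariant, are homogeneous of degree two, and have $|u|/\rho$ bounded.

**Lemma 10.** *If $u\in\mathcal U$, then $\nabla u$ and $J\nabla u$ lie in the Lie algebra of $H$, and $J\nabla u$ annihilates $\rho$.*

*Proof.* By (A3) and homogeneity, $|\nabla u|^2\le c\rho$. Take norms and adjoints with respect to $e^{-\rho}\mu$. Then
$$\bar\partial^*\bar\partial u=-\Box u+\tfrac12(\nabla\rho+\sqrt{-1}\,\xi)u=u .$$
Since $\operatorname{Ric}+i\partial\bar\partial\rho=\omega_C$, the Bochner–Kodaira identity for compactly supported $(0,1)$-forms reads
$$\|\bar\partial\alpha\|^2+\|\bar\partial^*\alpha\|^2=\|\nabla^{0,1}\alpha\|^2+\|\alpha\|^2 .$$
Apply it to $\alpha=\chi_k\bar\partial u$, where $\chi_k$ cuts off infinity and the negligible set $C\setminus C^\circ$. The gradient bound makes the error terms tend to zero. We get
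$$\|\nabla^{0,1}\bar\partial u\|^2=\|u\|^2-\|\bar\partial u\|^2=0,$$
where the last equality is integration by parts with the same cutoffs.

So $\nabla u$ is real holomorphic on $C^\circ$. It maps each element of $R_d$ to a locally bounded holomorphic function of degree $d$. It is therefore a graded derivation of $R$. Since $\tau_C$ is parallel and $\nabla^{1,0}u$ has divergence $\Box u=0$, it preserves $\tau_C$. Finally, $(J\nabla u)\rho=-\xi u=0$. ∎

Thus $\mathcal U$ is finite-dimensional. Let $g_u\in H$ be the time-one flow of $\frac12\nabla u$.

**Proposition 11.** *Every $\rho'\in\mathcal P$ close enough to $\rho$ satisfies $\rho'\circ g_u=\rho$ for some $u\in\mathcal U$. Consequently $\mathcal P/H$ is countable, and the identity component of $H$ is reductive.*

*Proof.* Suppose that $\rho_i\to\rho$ are counterexamples, and put $\omega_i=i\partial\bar\partial\rho_i$. The constants in (A2) and (A3) are the same for all tangent cones at $p$. So the generators of $R$ have locally uniformly bounded $\omega_i$-gradients. By Lemma 3, $\rho_i\to\rho$ smoothly on $C^\circ$.

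Choose points $x_1,\dots,x_k\in C^\circ$ such that evaluation $\mathcal U\to\mathbb R^k$ is an isomorphism. Since $\frac12\nabla u\cdot\nabla\rho=u$, this isomorphism is the differential at $0$ of $u\mapsto(\rho(g_ux_a))_a$. By the inverse function theorem, we may replace $\rho_i$ by $\rho_i\circ g_{u_i}$, with $u_i\to0$, so that $\rho_i(x_a)=\rho(x_a)$ for all $a$.

By assumption we still have $\rho_i\ne\rho$. Put
$$v_i=\frac{\rho_i-\rho}{\sup|\rho_i/\rho-1|},\qquad\text{so that}\quad\sup|v_i|/\rho=1 .$$
Subtracting the two Monge–Ampère equations gives a linear elliptic equation for $v_i$. Its coefficients converge smoothly on $C^\circ$ to those of $\Box$. So a subsequence of $v_i$ converges on $C^\circ$ to an element of $\mathcal U$. This element vanishes at all the $x_a$, so it is zero. By dominated convergence, $v_i\to0$ in $L^1_{\rm loc}(C,\mu)$.

It remains to rule out concentration at the singular set. Since $\omega_i^n=\omega_C^n$, the arithmetic–geometric mean inequality gives $\operatorname{tr}_{\omega_C}\omega_i\ge n$ and $\operatorname{tr}_{\omega_i}\omega_C\ge n$. That is,
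$$\Box_{\omega_C}v_i\ge0,\qquad \Box_{\omega_i}(-v_i)\ge0 .$$
Apply (A2) at the vertex, to $(v_i)_+$ for $\omega_C$ and to $(-v_i)_+$ for $\omega_i$. Both metrics have volume form $\mu$, and $\rho_i/\rho\to1$ uniformly. So $v_i\to0$ uniformly near the vertex. By homogeneity this contradicts $\sup|v_i|/\rho=1$, which proves the first assertion.

The same argument applies at every point of $\mathcal P$. So the $H$-orbits are open in the separable metrizable space $\mathcal P$, and there are countably many.

The stabilizer $H_\rho$ of $\rho$ is compact, since it preserves the $L^2$ norm on each $R_d$. By the first assertion, the products $kg_u^{-1}$ with $k\in H_\rho$ and $u\in\mathcal U$ cover a neighbourhood of $1$ in $H$. With Lemma 10 this gives
$$\dim_{\mathbb R}H\le\dim H_\rho+\dim\mathcal U\le2\dim H_\rho .$$
So $H$ has the same identity component as the complexification of $H_\rho$, which is reductive. ∎

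### 6.2 Countably many algebraic types

**Lemma 12.** *Let a connected linear algebraic group $G$ act linearly on $V$, and let $w\in V$. Suppose that the identity component $G'$ of the stabilizer of $y\in\overline{Gw}$ is reductive. Then every point of $\overline{Gw}$ near $y$ has a $G$-translate that tends to $y$ under a one-parameter subgroup of $G'$. Only countably many orbits in $\overline{Gw}$ contain such a point $y$.*

*Proof.* Choose a $G'$-invariant splitting $V=\mathfrak gy\oplus V'$, and a splitting $\mathfrak g=\mathfrak g'\oplus\mathfrak q$. Then $(a,v)\mapsto e^a(y+v)$, for $(a,v)\in\mathfrak q\times V'$, gives holomorphic coordinates near $y$.

Let $P$ be a $G'$-invariant polynomial on $V'$ with $P(0)=0$, and put $F(e^a(y+v))=P(v)$. For $g$ near $1$, write $ge^a=e^{a'}g'$ with $g'\in G'$. Then $g\,e^a(y+v)=e^{a'}(y+g'v)$, so $F$ is locally constant on orbits. Since $Gw$ is Zariski open and dense in its closure, $F$ is locally constant on $\overline{Gw}$. It therefore vanishes on $\overline{Gw}$ near $y$.

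Apply this to finitely many generators of the ring of invariants. Every point of $\overline{Gw}$ near $y$ is then $e^a(y+v)$, with $v$ in the null cone of $G'$. By the Hilbert–Mumford criterion, a one-parameter subgroup of $G'$ sends $v$ to $0$, and hence $y+v$ to $y$.

In particular, every other orbit in $\overline{Gw}$ that passes near $y$ has $Gy$ in its boundary, and so has larger dimension. Thus $Gy$ is open in the union of the orbits in $\overline{Gw}$ of its own dimension. A subset of $V$ contains only countably many disjoint relatively open sets. ∎

Call an integer $D$ *large for $C$* if there is $D_0\le D/q$ with two properties:

- the map $P=\operatorname{Sym}\big(\bigoplus_{0<d\le D_0}R_d\big)\to R$ is onto;
- its kernel is generated in degrees at most $D$.

The *truncated structure* of $R$ consists of the products and brackets whose inputs and outputs have degree at most $D$.

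If $D$ is large for two cones, every isomorphism of their truncated structures extends uniquely to an isomorphism of graded rings with bracket. Indeed, the truncation contains the generators, the relations and the brackets of the generators. The Leibniz rule determines all other brackets.

Let $G=\prod_{0<d\le D}GL(A_d)$. Let $V$ be the finite-dimensional representation of $G$ consisting of all graded multilinear operations of these two types on $A_{\le D}$. The truncated structure of $A$ is a point $w\in V$. A tangent cone gives a point $y_C\in V$, defined up to $G$, and Proposition 9 says that
$$y_C\in\overline{Gw}.$$

If $D$ is large for $C$, the stabilizer of $y_C$ is $H$. By Proposition 11 and Lemma 12, the cones for which $D$ is large fall into countably many isomorphism classes of graded rings with bracket. Every cone has a large $D$. By Proposition 11, each class carries countably many potentials up to automorphism. Therefore:

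> *The tangent cones at $p$, with their grading, bracket and function $\rho$, form countably many isomorphism classes.*

### 6.3 Conclusion

Fix $D$. Take bases of the spaces $Q_d$, for $0<d\le D$, that are orthonormal for $\|\cdot\|_r$. They map $\overline B_r$ onto a compact subset of some $\mathbb C^M$. Let $b(r)$ be this set, modulo the group $\prod U(\dim Q_d)$, with the Hausdorff distance.

By the proof of Proposition 9, along a blow-up sequence $b(r_i)$ converges to the set $b(C)$ defined in the same way from the $R_d$ and the unit ball of $C$. There are countably many values $b(C)$. By Lemma 5 there is only one.

Given two tangent cones, choose $D$ so that both are embedded in $\mathbb C^M$. After a graded unitary transformation, their closed unit balls coincide. Dilations act on both by the same diagonal matrices. So the varieties, the Reeb fields and the functions $\rho$ coincide.

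The metrics $i\partial\bar\partial\rho$ therefore coincide. The boundaries coincide by (2.1), and the distances coincide by (A1). This proves **(4)**.

## 7. The two degenerations: proof of (3)

We have shown that $A$ is finitely generated. Put $W=\operatorname{Spec}A$, and let $\xi$ act on $A_d$ by $\sqrt{-1}\,d$.

### 7.1 From $W$ to $C$

Take $D$ large for $C$. By Lemma 12, we may identify $A$ with $R$ as graded vector spaces so that $\gamma(t)w\to y_C$ as $t\to0$, for a one-parameter subgroup $\gamma$ of $G$.

By Proposition 9, $W$ embeds in $\operatorname{Spec}P$. Let $\mathcal W\to\mathbb C$ be the flat closure of the family of its translates under $\gamma(t)$. This family is $\xi$-equivariant, because $\gamma$ preserves degrees.

For $d\le D$, the degree $d$ part of the ideal of a translate is the kernel of the surjection $P_d\to R_d$ defined by $\gamma(t)w$. These surjections depend polynomially on $t\in\mathbb C$, and at $t=0$ they are those of $C$. So the ideal of $\mathcal W_0$ contains generators of the ideal of $C$. The Hilbert functions agree, so $\mathcal W_0=C$.

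Normality of fibres is an open condition on the total space of a flat family [EGA, 12.1.6]. Thus $W$ is normal at its vertex, and by dilation it is normal everywhere. It is connected, so it is a normal variety of dimension $n$.

The bracket of $A$ is a derivation in each variable and is alternating in each block of $n$ variables. It is nonzero, since its limit is nonzero. So it is the bracket of a polyvector $\tau_W$.

The brackets of the coordinate functions have degree at most $D$. They depend polynomially on $t$, so they lift to $P[t]$. Where $\mathcal W\to\mathbb C$ is smooth, some $n$ of the coordinates give fibrewise charts. These brackets therefore define a relative polyvector, equal to the translate of $\tau_W$ for $t\ne0$ and to $\tau_C$ for $t=0$.

Let $m\mathcal D$ be its divisor. Then $\mathcal D$ contains no fibre, and $m(K_{\mathcal W}+\mathcal D)\sim0$. So $(\mathcal W,\mathcal D)$ is a log $\mathbb Q$-Gorenstein test configuration from $(W,\Delta_{\tau_W},\xi)$ to $(C,\Delta_C,\xi)$. By (3.1), its central boundary is the metric blow-up of $\Delta$.

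### 7.2 From $X$ to $W$

Write $\Delta=\sum a_jD_j$ near $p$, and let $\mathfrak p_j$ be the ideal of $D_j$. The associated graded cycle is
$$\Delta_W=\sum_ja_j\big[\operatorname{Spec}(A/\operatorname{in}\mathfrak p_j)\big]_{n-1}.$$
It remains to prove that $\nu$ is a valuation and that $\Delta_W=\Delta_{\tau_W}$.

**The valuation.** The filtration and the bracket extend to the completion $\hat{\mathcal O}$, which is a normal domain. The graded ring and the initial ideals are unchanged. Let $\mathfrak n\subset\hat{\mathcal O}$ be the ideal on which $\nu=\infty$. Then
$$\dim_{\mathbb C}\hat{\mathcal O}/(\mathfrak n+\mathfrak m^k)\ge\dim A_{<k}\ge ck^n .$$
So $\hat{\mathcal O}/\mathfrak n$ has Krull dimension $n$, and $\mathfrak n=0$. Since $A$ is a domain, $\nu$ is a valuation. By Chevalley's lemma it defines the $\mathfrak m$-adic topology, so successive approximation by initial forms converges in $\hat{\mathcal O}$.

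Write $\bar f\in A$ for the initial form of $f$. Fix a prime divisor $E\subset W$, and put $v(f)=\operatorname{ord}_E\bar f$. Then $v\ge0$ and $v(fg)=v(f)+v(g)$. Let $\mathcal O_E$ be the localization of $\hat{\mathcal O}$ at the multiplicative set $\{v=0\}$. It is normal, and $v$ vanishes on its units.

**Claim 1.** *A nonzero ideal $\mathfrak b\subset\hat{\mathcal O}$ is generated in $\mathcal O_E$ by any $f\in\mathfrak b$ that minimizes $v$.*

Choose $g_1,\dots,g_k\in\mathfrak b$ whose initial forms generate $\operatorname{in}\mathfrak b$. The local ring of $W$ at $E$ is a discrete valuation ring. So the homogeneous ideal $(\bar f):\operatorname{in}\mathfrak b$ contains an initial form $\bar s$ with $v(s)=0$. By successive approximation,
$$sg_i\equiv\sum_jc_{ij}g_j\pmod f,\qquad \nu(c_{ij}g_j)>\nu(sg_i).$$
The determinant of $(s\delta_{ij}-c_{ij})$ has initial form $\bar s^k$, so it is a unit in $\mathcal O_E$. By Cramer's rule it multiplies each $g_i$ into $(f)$. This proves Claim 1.

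**Claim 2.** *The ideal $\mathfrak a$ generated by all brackets is generated in $\mathcal O_E$ by an element $h$ with $v(h)=\operatorname{ord}_E\tau_W$.*

Lift homogeneous generators of $A$ to $z_1,\dots,z_M\in\mathfrak m$. Each element of order at least $d$ is a power series in the $z_b$ whose monomials have weight at least $d$. So each homogeneous relation among the $\bar z_b$ lifts to a power series relation among the $z_b$, by adding terms of higher weight.

The variety $W$ is smooth at the generic point of $E$. After renumbering, there are therefore $M-n$ homogeneous relations whose Jacobian determinant in $\bar z_{n+1},\dots,\bar z_M$ does not vanish along $E$. The corresponding determinant of the lifted relations is a unit in $\mathcal O_E$.

Over $\mathcal O_E$, every differential is thus a combination of $dz_1,\dots,dz_n$. Hence every bracket is a multiple of
$$h=\{z_1,\dots,z_n,\ \dots,\ z_1,\dots,z_n\}.$$
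At a general point of $E$, the functions $\bar z_1,\dots,\bar z_n$ are coordinates. Their bracket is the nonzero coefficient of $\tau_W$, so it equals $\bar h$. This proves Claim 2.

**Comparison.** By §2.1, the ideals $\mathfrak a$ and $\prod\mathfrak p_j^{ma_j}$ agree in codimension one, since both define $m\Delta$ there. This persists under completion and localization.

Choose $f_j\in\mathfrak p_j$ minimizing $v$. By the two claims and normality, $h$ and $\prod f_j^{ma_j}$ differ by a unit of $\mathcal O_E$. Therefore
$$\operatorname{ord}_E\tau_W=m\sum_ja_j\,v(f_j).$$
The number $v(f_j)$ is the multiplicity of $E$ in $\operatorname{Spec}(A/\operatorname{in}\mathfrak p_j)$. So $\Delta_{\tau_W}=\Delta_W$. This proves **(3)** and completes the proof of the Theorem. ∎
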